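# Solitons on fullerenes and nanotubes: the symmetry-breaking threshold and a tricritical radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** An excess electron on a carbon lattice can be modelled by a modified non-linear Schrödinger equation with coupling $g$. On a sphere of radius $R$, Brihaye and Hartmann found numerically that asymmetric solutions branch off the constant one at $g_{cr}=\pi/(R^2-\frac14)$. We prove that this is the threshold for symmetry breaking of the ground state if and only if $R\le 5/2$. The transition is continuous with exponent $1/2$ for $\frac12<R<\frac52$, and with exponent $1/4$ at $R=\frac52$. For larger spheres it is of first order and occurs strictly before the bifurcation. The proof rests on a new sharp inequality on the sphere. We also prove that normalised solutions with any spin and any number of nodes exist at every coupling on the sphere, the disc and the cylinder.

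## I. Introduction

Fullerenes are nearly spherical carbon cages, and nanotubes are their cylindrical relatives. An electron added to such a molecule distorts the lattice and may become trapped in the distortion, as in Davydov's mechanism for biopolymers [1]. In the continuum limit, this interaction gives a cubic Schrödinger equation with an extra quasilinear term [2,3].

Brihaye and Hartmann studied this equation on the sphere, the disc and the cylinder [4,5]. Their numerical results suggest that every linear mode deforms into a non-linear one. On the sphere, they located a bifurcation from the constant solution by linearisation and followed the resulting asymmetric branch numerically. This leaves open which state has the lowest energy, since a localised state could overtake the constant one before the bifurcation.

Later rigorous work on the equation mostly concerns $\mathbb R^N$. It covers normalised ground states [6,7], uniqueness [8], and nodal solutions without a prescribed norm [9]. The closest results on the sphere concern equations without the quasilinear term. Bidaut-Véron and Véron [10] and Beckner [11] found the sharp interpolation inequality. Bou Dagher and Dolbeault [12] studied a larger family with transitions of both first and second order, and showed that the bifurcation point is the threshold in part of the parameter range. Wolf, Konotop and Efremov [13] computed the branches of the cubic equation numerically. To our knowledge, the threshold for the modified equation has not been determined.

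In this paper, we find exactly when the bifurcation point is the threshold, and we determine the order of the transition for every radius. Section II gives the setting and constructs the deformed modes. Section III treats the sphere and contains the main result, Theorem 2. Section IV treats the disc and the cylinder, and Section V concludes.

## II. The modified non-linear Schrödinger equation: generalities

We consider, with $g>0$,
$$i\partial_t\psi+\Delta\psi+4g\psi\left(|\psi|^2+\tfrac18\Delta|\psi|^2\right)=0 .$$
Solutions with time dependence $e^{-i\omega t}$ satisfy
$$-\Delta\psi-\tfrac g2\psi\,\Delta|\psi|^2-4g|\psi|^2\psi=\omega\psi. \tag{1}$$
The normalisation and the energy are
$$\int|\psi|^2d\Omega=1,\qquad E=\int\left(|\nabla\psi|^2-2g|\psi|^4+\tfrac g4\big|\nabla|\psi|^2\big|^2\right)d\Omega .$$
As in [5], $d\Omega$ is a constant multiple of the area element, equal to $\sin\theta\,d\theta\,d\varphi$ on the sphere. Dirichlet conditions are imposed on the disc and on the finite cylinder.

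For real $u$ we use the substitution of [14],
$$v=\int_0^u\sqrt{1+gt^2}\,dt,\qquad |\nabla v|^2=|\nabla u|^2+\tfrac g4|\nabla u^2|^2 . \tag{2}$$

Each of the three surfaces has a metric $dx^2+r(x)^2d\varphi^2$, with $x$ in a compact interval $I$. The Ansatz $\psi=e^{im\varphi}\Phi(x)$ turns (1) into
$$-\frac1r(ra\Phi')'+\frac1a\left(\frac{m^2}{r^2}-4g\Phi^2\right)\Phi=\frac\omega a\Phi,\qquad a=\sqrt{1+g\Phi^2}. \tag{3}$$

**Theorem 1.** *On each surface, for every $g>0$ and all integers $m$ and $k\ge0$, equation (1) has a smooth normalised solution $e^{im\varphi}\Phi(x)$ such that $\Phi$ has exactly $k$ interior zeros. A connected set of such solutions, with couplings in $[0,g]$, joins it to the corresponding linear mode.*

*Proof.* We use nodal continuation in the spirit of Rabinowitz [15].

*The map.* Given $f\in C(I)$, put $A=\|f\|_\infty$ and replace $\Phi^2$ by $f^2$ in the coefficients of (3). This gives a linear Sturm–Liouville problem for functions $\phi$ with $e^{im\varphi}\phi\in H^1_0$. Let $T(f)$ be its normalised eigenfunction with $k$ zeros, taken positive on the first nodal interval. By min-max, its eigenvalue satisfies
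$$-4gA^2\le\omega\le(1+gA^2)\,\omega^0_{m,k},$$
where $\omega^0_{m,k}\ge0$ is the eigenvalue at $g=0$.

The function $e^{im\varphi}T(f)$ solves a uniformly elliptic equation in divergence form, with coefficient matrix $\mathrm{diag}(a,a^{-1})$. The De Giorgi–Nash estimate [16] bounds its Hölder norm in terms of $A$, so $T$ is compact. It is continuous because the eigenvalue and the interior zeros are simple.

*A priori bound.* Suppose $f=\tau T(f)$ with $0\le\tau\le1$, and define $v$ by (2) with $u=f$. Kato's inequality and $|f|/a\le g^{-1/2}$ give
$$-\Delta|v|\le C(1+A^2).$$
This remains true across the poles, since $v$ is bounded, and across the boundary after extension by zero. Also $\|v\|_1\le C$, because $|v|\le|f|+\sqrt g f^2/2$. The mean value inequality on discs of small radius $\ell$ therefore yields
$$\tfrac12\sqrt g\,A^2\le\|v\|_\infty\le C\ell^{-2}+C\ell^2(1+A^2).$$
Taking $\ell$ small bounds $A$ uniformly in $\tau$.

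*Continuation.* For a continuous compact map with this bound, the Leray–Schauder theorem [17] gives a connected set of solutions of $f=\tau T(f)$ joining $\tau=0$ to $\tau=1$. Along it, $\Phi=T(f)$ is normalised and solves (3) with coupling $g\tau^2$.

*Regularity.* If $m\ne0$, then $a=1$ at the poles. If $m=0$, the angular coefficient may be replaced by $a$. In both cases the coefficient matrix is Hölder continuous, so $\psi\in C^{1,\alpha}$. Writing (1) as
$$(1+g|\psi|^2)\Delta\psi=-(g|\nabla\psi|^2+4g|\psi|^2+\omega)\psi$$
and bootstrapping gives smoothness. ∎

## III. Equation on the sphere

### A. Discussion of the solutions

For $g=0$, the solutions of (3) are the associated Legendre functions. Theorem 1 continues each of them to every $g>0$. Their parity can be preserved by restricting $T$ to functions of parity $(-1)^k$. The lowest mode is the constant $\psi_0=(4\pi)^{-1/2}$.

A *ground state* is a minimiser of $E$ among all normalised complex $\psi$ with $\psi\in H^1$ and $|\psi|^2\in H^1$. No symmetry is assumed. We identify states that differ by a rotation or a constant phase.

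**Theorem 2.** *Ground states exist for all $R,g>0$. Every non-constant one is positive, axially symmetric and strictly decreasing in $\theta$. If $R\le\frac12$, then $\psi_0$ is the only ground state for all $g$.*

*If $R>\frac12$, there is a threshold $g_*$ such that $\psi_0$ is the only ground state for $g<g_*$ and is not a ground state for $g>g_*$. With $g_{cr}=\pi/(R^2-\frac14)$, the following holds.*

- *For $R\le\frac52$, we have $g_*=g_{cr}$, and $\psi_0$ is still the only ground state at $g_*$. For $g$ slightly above $g_*$ the ground state is unique. Its dipole moment $\epsilon=3\int\cos\theta\,|\psi|^2d\Omega$ tends to zero as $g\downarrow g_*$, with*
$$\frac g{g_{cr}}-1=\begin{cases}\dfrac{25-4R^2}{240R^2}\,\epsilon^2+O(\epsilon^4),&R<\frac52,\\[2mm] \dfrac{51}{21875}\,\epsilon^4+O(\epsilon^6),&R=\frac52.\end{cases} \tag{4}$$

- *For $R>\frac52$, we have*
$$\frac{6\pi}{\big(\sqrt{8R^2-1}-1\big)^2}\le g_*<g_{cr}. \tag{5}$$
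*At $g_*$, the constant coexists with a ground state for which $\max|\psi/\psi_0|^2\ge g_{cr}/g_*>1$.*

We first establish the qualitative properties.

**Lemma.** *Ground states exist. They are positive, analytic, axially symmetric, and either constant or strictly decreasing in $\theta$. For $g$ in a compact subset of $(0,\infty)$, they form a compact set in every $C^j$.*

*Proof.* Replacing $\psi$ by $u=|\psi|$ does not raise $E$. In the variable (2), we minimise $\int(|\nabla v|^2-2gu^4)$ over $v\in H^1$ subject to $\int u^2=1$. The interpolation inequality
$$\|u^2\|_2^2\le\delta\|\nabla u^2\|_2^2+C_\delta\|u^2\|_1^2,\qquad \delta>0,$$
gives coercivity, and Rellich's theorem gives a minimiser. It satisfies
$$-\Delta v=\frac{(\omega+4gu^2)u}{\sqrt{1+gu^2}},\qquad \omega=\int\big((1+2gu^2)|\nabla u|^2-4gu^4\big)\,d\Omega .$$
Thus $\omega$ is locally bounded in $g$, and the right side of the equation is an analytic function of $v$ with linear growth. Elliptic regularity gives analyticity and uniform $C^j$ bounds. Limits of minimisers are minimisers, which proves compactness. The strong maximum principle gives $u>0$. The identity $|\nabla\psi|^2=|\nabla u|^2+u^2|\nabla(\psi/u)|^2$ then forces a constant phase.

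For symmetry we use the standard polarisation argument. Let $e$ be a maximum point of $v$, let $H$ be an open hemisphere containing $e$, and let $\sigma$ be the reflection in $\partial H$. The function equal to $\max(v,v\circ\sigma)$ on $H$ and to $\min(v,v\circ\sigma)$ elsewhere is again a minimiser. It is therefore analytic, and so equals $v$ or $v\circ\sigma$ everywhere.

Hence $v-v\circ\sigma$ has one sign in $H$. It solves a linear elliptic equation and is non-negative at $e$, so the strong maximum principle makes it non-negative in $H$. Any two points at different distances from $e$ are exchanged by such a reflection. Thus $v$ is a non-increasing function of that distance, and by analyticity it is constant or strictly decreasing. ∎

### B. A sharp inequality

Let $\langle\cdot\rangle$ denote the mean over the unit sphere, with gradients now taken on that sphere. Put $\rho=4\pi|\psi|^2$, so that $\langle\rho\rangle=1$, and define
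$$b=\frac g{4\pi},\qquad J=4\langle|\nabla\sqrt\rho|^2\rangle,\qquad B=\langle|\nabla\rho|^2\rangle,\qquad V=\langle(\rho-1)^2\rangle .$$
For $\psi\ge0$,
$$G:=4R^2\big(E[\psi]-E[\psi_0]\big)=J+bB-8R^2b\,V. \tag{6}$$
The Poincaré inequality reads $B\ge2V$.

**Theorem 3.** *Let $\rho\ge0$ be non-constant, with $\langle\rho\rangle=1$ and $\rho,\sqrt\rho\in H^1$. Then*
$$J+bB>L(b)\,V,\qquad L(b)=\begin{cases}2+2b,&b\ge\frac1{24},\\ \frac32+\sqrt{6b}+2b,&0<b\le\frac1{24}.\end{cases} \tag{7}$$
*For $b\ge\frac1{24}$ the constant is optimal. For $b<\frac1{24}$ it cannot be replaced by $2+2b$.*

*Proof.* Optimality is shown in Section III C. By the Poincaré inequality, we may assume $b\le\frac1{24}$.

It suffices to prove (7) for smooth positive functions of $z=\cos\theta\in[-1,1]$. Indeed, choose $R$ with $8R^2b=L(b)$. By the Lemma, every ground state has a density of this kind. Then (6) and (7) force it to be constant, so $G>0$ for all other densities.

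Now $\langle\cdot\rangle=\frac12\int_{-1}^1dz$, and a prime denotes $d/dz$. We describe $\rho$ by its cumulative mass, as is customary for radial Keller–Segel equations. Set
$$w=1-z^2,\qquad n=\frac1w\int_z^1(\rho-1)\,dz,\qquad p=n',\qquad s=n^2-p,\qquad d=1+2zn-wn^2 .$$
These functions are smooth on $[-1,1]$, and
$$\rho=1+2zn-wp=d+ws. \tag{8}$$
Moreover,
$$d=\big(1+(1+z)n\big)\big(1-(1-z)n\big)>0,$$
because the two factors are the averages of $\rho$ over $[z,1]$ and $[-1,z]$. In the integrations by parts below, every boundary term contains a factor $w$ and vanishes.

*Step 1: an identity for $J$.* From $(wn)'=1-\rho$ and (8),
$$V=\langle wn\rho'\rangle=\langle w^2p^2+2wn^2\rangle. \tag{9}$$
Since $\langle2zwn^3\rangle=\frac32\langle w^2n^2p\rangle$, we also have
$$\langle wn^2\rho\rangle=\langle wn^2\rangle+\tfrac12\langle w^2n^2p\rangle .$$
Put $X=\rho'/\rho-2n$. Expanding the square gives $\langle w\rho X^2\rangle=J-4V+4\langle wn^2\rho\rangle$. Therefore
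$$J-2V=\langle w\rho X^2\rangle-2\langle w^2sp\rangle. \tag{10}$$

*Step 2: an identity for $B$.* By (8), $\rho'-2n=4zp-wp'$. Using (9),
$$B-2V=\langle w(wp'-4zp)^2\rangle+2\langle w^2p^2\rangle=\langle w^3p'^2+6w^2p^2\rangle .$$
A further integration by parts gives
$$\langle w^3p'^2\rangle=\langle w^3(p'-np)^2\rangle+\langle w^2p^2(6zn-wp-wn^2)\rangle .$$
Hence
$$B-2V\ge\langle w^2p^2M\rangle,\qquad M=3+3\rho+w(p-s). \tag{11}$$
Note that $M=3+\rho+2d+wn^2>0$.

*Step 3: a non-linear Hardy inequality.* We add a total derivative and complete the square, in the manner of Picone. Write $s_+=\max(s,0)$ and
$$\mu=4z-2wn,\qquad q=\frac{w^2s_+^2}\rho=\frac{(\rho-d)_+^2}\rho .$$
The function $q$ is $C^1$ and vanishes at $z=\pm1$. Direct differentiation gives
$$\mu'=2+2\rho,\qquad d'=2nd+\big(wn-\tfrac\mu2\big)s,\qquad \rho'=2n\rho+\rho X .$$
Where $s>0$, it follows that
$$q'=\frac{ws(\rho+d)}{\rho^2}\rho'-\frac{2ws}\rho d'=\frac{ws(\rho+d)}\rho X+\frac{\mu ws^2}\rho .$$
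On this set, therefore,
$$\begin{aligned}w\rho X^2+(\mu q)'={}&w\rho\left(X+\frac{\mu s(\rho+d)}{2\rho^2}\right)^2+\frac{\mu^2ws^2}\rho\left(1-\frac{(\rho+d)^2}{4\rho^2}\right)\\&+\left(2+\frac2\rho\right)w^2s^2 .\end{aligned}$$
The second term on the right is non-negative, because $0<d\le\rho$ there. Where $s\le0$, we have $(\mu q)'=0$. Integration gives
$$\langle w\rho X^2\rangle\ge\left\langle\left(2+\frac2\rho\right)w^2s_+^2\right\rangle. \tag{12}$$

*Step 4: a pointwise bound.* Combining (10), (11) and (12),
$$J+bB-(2+2b)V\ge\langle w^2F\rangle,\qquad F=\left(2+\frac2\rho\right)s_+^2-2sp+bp^2M .$$
There are three cases.

- If $s\le0$, then $p=n^2-s\ge0$, so $F\ge bp^2M$.
- If $s>0$ and $s\ge p$, then $2s^2-2sp\ge0$, so again $F\ge bp^2M$.
- If $0<s<p$, then $M>3(1+\rho)$ for $|z|<1$. Minimising the first two terms of $F$ over $s$, and using the arithmetic–geometric mean inequality, we obtain
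$$F>p^2\left(\frac1{2(1+\rho)}-\frac12+3b(1+\rho)\right)\ge\left(\sqrt{6b}-\frac12\right)p^2 .$$

Since $\sqrt{6b}\le\frac12$, in all cases $F\ge(\sqrt{6b}-\frac12)p^2$. This is strict at interior points where $p\ne0$. By (9), $\langle w^2p^2\rangle\le V$, so (7) follows unless $p\equiv0$. If $p\equiv0$, then $n$ is a non-zero constant and $F\ge2n^4>0$, which again gives (7). ∎

### C. Expansion at the bifurcation point

Put $\lambda=8R^2b$ and take
$$\rho=1+\epsilon z+\alpha\epsilon^2\left(z^2-\tfrac13\right)+\gamma\epsilon^3\left(z^3-\tfrac35z\right).$$
The last two polynomials are spherical harmonics with mean squares $\frac4{45}$ and $\frac4{175}$. We expand $1/\rho$ in $J=\langle w\rho'^2/\rho\rangle$ and use $\langle wz^{2j}\rangle=2/((2j+1)(2j+3))$. The result is
$$\begin{aligned}G={}&\frac{2+2b-\lambda}3\,\epsilon^2+\left[\frac4{45}(6+6b-\lambda)\alpha^2-\frac49\alpha+\frac2{15}\right]\epsilon^4\\&+\left[\frac4{175}(12+12b-\lambda)\gamma^2+\left(\frac{24}{175}-\frac{16}{35}\alpha\right)\gamma\right.\\&\qquad\left.-\frac{16}{315}\alpha^3+\frac{352}{945}\alpha^2-\frac4{15}\alpha+\frac2{35}\right]\epsilon^6+O(\epsilon^8).\end{aligned} \tag{13}$$

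The first term shows that no constant larger than $2+2b$ is possible in (7). It vanishes at $b=b_{cr}=1/(4R^2-1)$, that is, at $g=g_{cr}$. There the quartic coefficient is minimised by $\alpha=5/(8+8b)$, with value
$$\kappa_4=\frac{24b_{cr}-1}{180(1+b_{cr})}=\frac{25-4R^2}{720R^2}. \tag{14}$$
This is negative for $b_{cr}<\frac1{24}$, which completes the proof of Theorem 3.

At $R=\frac52$ we have $b_{cr}=\frac1{24}$ and $\alpha=\frac35$. The sixth-order coefficient becomes
$$\frac5{21}\gamma^2-\frac{24}{175}\gamma+\frac{38}{1875}.$$
Its minimum, attained at $\gamma=\frac{36}{125}$, is
$$\kappa_6=\frac{34}{65625}>0. \tag{15}$$

### D. Asymmetric solutions: proof of Theorem 2

*The threshold.* Let $\Lambda(b)$ be the infimum of $(J+bB)/V$ over non-constant densities. Then
$$L(b)\le\Lambda(b)\le2+2b .$$
By (6), $\psi_0$ is a ground state exactly when $8R^2b\le\Lambda(b)$. It is the only one when this inequality is strict, which is always the case for $R\le\frac12$.

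The function $\Lambda$ is concave, hence continuous. Letting $b\to0$ in (7) gives $J\ge\frac32V$. Consequently $\Lambda(b)/b$ decreases strictly, from $\infty$ to $2$. For $R>\frac12$ there is thus a unique $b_*$ with $\Lambda(b_*)=8R^2b_*$, and we set $g_*=4\pi b_*$.

*The case $R>\frac52$.* Here $b_{cr}<\frac1{24}$, so (14) gives $\Lambda(b_{cr})<8R^2b_{cr}$. Hence $b_*<b_{cr}$. Solving the inequality
$$8R^2b_*\ge\tfrac32+\sqrt{6b_*}+2b_*$$
for $\sqrt{b_*}$ gives the lower bound in (5).

A non-constant ground state has $G\le0$ and $J\ge B/\max\rho\ge2V/\max\rho$. Together with $B\ge2V$, this gives
$$\max\rho\ge\frac1{(4R^2-1)b}=\frac{g_{cr}}g .$$
Let $g\downarrow g_*$. By the Lemma, a subsequence of ground states converges to a ground state at $g_*$ with $\max\rho\ge g_{cr}/g_*>1$.

*The case $\frac12<R\le\frac52$.* Now $b_{cr}\ge\frac1{24}$. Theorem 3 gives $b_*=b_{cr}$ and shows that $\psi_0$ is the only ground state there. By the Lemma, the ground states converge smoothly to $\psi_0$ as $g\downarrow g_{cr}$. We may therefore apply the Lyapunov–Schmidt reduction in the space of axially symmetric $C^{2,1/2}$ densities.

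The quadratic part of $G$ acts on harmonics of degree $l\ge1$ as $(1+b)l(l+1)-\lambda$. At $b_{cr}$ this vanishes only for $l=1$. Write $\rho=1+\epsilon z+\eta$, with $\eta$ orthogonal to $1$ and $z$. The analytic implicit function theorem solves the components $l\ge2$ of the Euler–Lagrange equation for $\eta=\eta(\epsilon,b)$.

By parity and polynomial degree, the terms of orders $\epsilon^2$ and $\epsilon^3$ in $\eta$ have the form used in (13). Their coefficients $\alpha$ and $\gamma$ make the quartic and sixth-order brackets stationary, respectively. The remaining $O(\epsilon^4)$ part of $\eta$ changes $G$ only by $O(\epsilon^8)$, again by stationarity.

With $\delta=g/g_{cr}-1$, the reduced energy is thus an analytic function of $(\epsilon^2,\delta)$ of the form
$$-\tfrac23\delta\epsilon^2+\kappa_4\epsilon^4+\kappa_6(R)\epsilon^6+O(|\delta|\epsilon^4+\epsilon^8),$$
where $\kappa_6(\frac52)$ is given by (15). Its critical points with $\epsilon\ne0$ lie on a single analytic curve $\delta=\delta(\epsilon^2)$, with
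$$\delta=3\kappa_4\epsilon^2+O(\epsilon^4)\quad\text{if }R<\tfrac52,\qquad \delta=\tfrac92\kappa_6\epsilon^4+O(\epsilon^6)\quad\text{if }R=\tfrac52 .$$
This is (4). The curve is strictly increasing for small $\epsilon^2>0$, and the two signs of $\epsilon$ give rotated copies of one state. This proves uniqueness near $g_{cr}$. ∎

## IV. Equation on the disc and on the cylinder

For $g=0$, the solutions of (3) are Bessel functions on the disc and trigonometric functions on the cylinder. Theorem 1 shows that all their deformations exist at every coupling.

It was conjectured in [5] that, within this Ansatz, a cylinder of radius $R_c$ and length $2L$ has no asymmetric solutions. This follows from the first integral given there,
$$(1+g\Phi^2)\Phi'^2+2g\Phi^4+(\omega-m^2/R_c^2)\Phi^2=\text{const}.$$
The boundary conditions $\Phi(\pm L)=0$ imply $|\Phi'(-L)|=|\Phi'(L)|$. One of the two solutions $\pm\Phi(-x)$ therefore has the same Cauchy data as $\Phi$ at $x=L$. Hence $\Phi$ is even or odd.

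## V. Conclusions

The bifurcation point $g_{cr}=\pi/(R^2-\frac14)$ is the ground-state threshold precisely for $\frac12<R\le\frac52$. This range includes the radius $R=2$ used in [5]. The numerical value $0.838$ reported there is therefore the threshold $4\pi/15$ among all states, with or without axial symmetry.

The point $(R,g)=(\frac52,\frac\pi6)$ is tricritical. On larger spheres, the ground state jumps to an asymmetric one while the constant solution is still a local minimiser, so linearisation misses the transition. The deformed Legendre, Bessel and trigonometric modes exist for every spin, node number and coupling.

We have not determined the exact value of $g_*$ for $R>\frac52$ beyond the bounds (5), nor whether the asymmetric ground state remains unique far above the threshold.
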